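\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\cA}{\mathcal A}
\newcommand{\mm}{\mathbf m}
\newcommand{\el}{\mathbf l}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[A twisted Fox formula and two--bridge knots]{A twisted Fox formula for cyclic branched covers and the twisted Alexander polynomials of two--bridge knots}
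\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a twisted Fox formula for every cyclic branched cover of a knot and every non--trivial one dimensional representation, with no acyclicity or regularity assumption. It is a relation between the meridian and the longitude in the twisted Alexander module, whose coefficients are given by the twisted Alexander polynomial and the Reidemeister torsion of the cover. For double branched covers it always determines the torsion, and it contains a formula of Yamaguchi. We also show that, modulo two, the torsion of a double branched cover is given by the twisted Alexander polynomial alone. As an application, a single twisted Alexander polynomial determines a two--bridge knot up to mirror image, except that the trefoil and the figure eight knot share theirs.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is a twisted form of Fox's formula. Let $K$ be a knot in $S^3$ with Alexander polynomial $\Delta_K$, and let $\Sigma_n$ be its $n$--fold cyclic branched cover. If $\Sigma_n$ is a rational homology sphere, the classical formula \cite{Fox} reads
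$$
|H_1(\Sigma_n;\Z)|=\Bigl|\prod_{j=0}^{n-1}\Delta_K(e^{2\pi\sqrt{-1}j/n})\Bigr|.
$$
The left hand side is the Reidemeister torsion of $\Sigma_n$ for the trivial character, and J.~Porti \cite{Porti04} used this point of view to extend the formula to links in homology spheres. One may ask for a similar expression of the torsion $\Tor(\Sigma_n;\xi)$ for a non--trivial character $\xi\colon H_1(\Sigma_n;\Z)\to\C^\times$.

Such a character induces an $n$--dimensional metabelian representation of the knot group. Its twisted Alexander polynomial has the form $\Delta_\xi(t^n)$, where $\Delta_\xi(s)=(s-1)P_\xi(s)$ for a Laurent polynomial $P_\xi$. For $n=2$, Y.~Yamaguchi \cite{Y} proved that
\begin{equation}\label{eq:Y}
|\Tor(\Sigma_2;\xi)|^2=|P_\xi(1)^2\,F([\rho'])|,\qquad
F=\frac{I_\lambda^2-4}{I_{\mu^2}^2-4}\Bigl(\frac{dI_{\mu^2}}{dI_\lambda}\Bigr)^2 .
\end{equation}
Here $\mu$ and $\lambda$ are the meridian and the preferred longitude, $I_\gamma$ is the trace function of $\gamma$ on the $\SL_2(\C)$--character variety, and $\rho'$ is a second metabelian representation attached to $\xi$. The formula assumes that $\Sigma_2$ is acyclic for $\xi$ and that $\rho'$ is $\lambda$--regular. The second assumption already fails for the knot $8_{20}$, where the torsion is non--zero but $P_\xi(1)=0$ (Example~\ref{ex:pretzel}).

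Our purpose is to remove both assumptions, to allow every $n$, and to obtain the torsion itself rather than its absolute value. We work in the twisted Alexander module $\cA_\xi$, where the meridian and the longitude give elements $\mm$ and $\el$. The main theorem (Theorem~\ref{thm:main}) states that, for all $K$, all $n\ge2$ and all $\xi\neq1$,
\begin{equation}\label{eq:intro}
P_\xi(s)\,\mm=\Tor(\Sigma_n;\xi)\,\el\quad\text{in }\cA_\xi .
\end{equation}
If $\Delta_\xi\ne0$, then $\el\ne0$ and \eqref{eq:intro} determines the torsion. Twisted Alexander polynomials can vanish identically \cite{IMS}, but for $n=2$ we show that the torsion then vanishes too. So the question is answered for double branched covers without any hypothesis. For $n\geq3$ we determine the torsion only when $\Delta_\xi\neq0$, which holds for instance if $K$ is fibered or $\xi$ has prime power order. This restriction cannot be dropped: for $n=3$ we construct a knot with $\Delta_\xi=0$ and non--zero torsion (Proposition~\ref{prop:counter}).

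Reducing \eqref{eq:intro} modulo $s-1$ gives an equality of cotangent vectors at a metabelian point of the $\SL_n(\C)$--character variety (Theorem~\ref{thm:char}):
$$
nP_\xi(1)\,dI_\mu=\Tor(\Sigma_n;\xi)\,(dI_{\lambda\mu}-dI_\mu).
$$
For $n=2$, its square gives \eqref{eq:Y}. We then show that the factor coming from the character variety disappears modulo two (Theorem~\ref{thm:mod2}): for every knot and every $\xi\ne1$,
\begin{equation}\label{eq:intromod2}
\Tor(\Sigma_2;\xi)\equiv P_\xi(1)\pmod 2 .
\end{equation}
The modulus is best possible.

In the last section we turn to two--bridge knots. The application in \cite{Y}, prompted by K.~Murasugi, is that the products \eqref{eq:Y}, taken over all $\xi$, classify these knots up to mirror image. Using \eqref{eq:intromod2} we dispense with the function $F$ and with all characters but one. The polynomial $\Delta_\xi$ of any one injective character determines a two--bridge knot up to mirror image, apart from one coincidence between the trefoil and the figure eight knot (Theorem~\ref{thm:twobridge}). Dihedral twisted Alexander polynomials of two--bridge knots were studied in \cite{HM,HS}. A classification by a different invariant, the linking numbers in the dihedral cover, is due to G.~Burde \cite{Burde}, and was recently used to prove profinite rigidity \cite{CX}.

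Several of our tools come from earlier work. The linear dependence of torsion on a filling slope belongs with the change of curve and surgery formulas of \cite{Porti97,Turaev02}. The longitude appears as a torsion element of a twisted module in \cite{SiW}. The adjoint representations of metabelian representations are decomposed in \cite{BF,Y}. The parity argument behind \eqref{eq:intromod2} is R.~Lee's semicharacteristic proof \cite{Lee} of J.~Milnor's theorem \cite{Milnor} that dihedral groups do not act freely on spheres; see also \cite{SaW}. The ratio $P_\xi(1)/\Tor(\Sigma_n;\xi)$ is a twisted self--linking number of the branch curve, so \eqref{eq:intromod2} is a relative of the parity properties of dihedral linking numbers studied in \cite{Perko,HaM}.

\medskip

Section~\ref{sec:prelim} fixes our conventions on torsion, twisted Alexander modules and character varieties. Section~\ref{sec:main} proves the formulas above and gives the examples which show their limits. Section~\ref{sec:twobridge} contains the classification of two--bridge knots.

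\section{Preliminaries}\label{sec:prelim}

\subsection{Reidemeister torsion}
Let $W$ be a finite connected CW--complex, $R$ a commutative ring and $\psi\colon\pi_1(W)\to R^\times$ a homomorphism. We put $C_*(W;R_\psi)=R\otimes_{\Z[\pi_1(W)]}C_*(\widetilde W;\Z)$. When $R$ is a field, $\Tor(W;\psi)$ denotes the torsion of this complex if it is acyclic, and $0$ otherwise. As in \cite{Y}, a complex concentrated in degrees $2$ and $1$ has the determinant of its boundary operator as torsion. The torsion is a simple homotopy invariant defined up to a factor $\pm\psi(\gamma)$, and $\doteq$ means equality up to such a factor. We refer to \cite{Turaev01} for these facts.

Suppose that $W$ has one vertex. A loop $\gamma$ lifts to a $1$--chain $c(\gamma)$, and modulo boundaries
$$
c(\gamma\delta)=c(\gamma)+\psi(\gamma)c(\delta),\qquad \partial c(\gamma)=\psi(\gamma)-1 .
$$
If $\psi(\gamma)=1$, we write $[\gamma]$ for the homology class of $c(\gamma)$. A crossed homomorphism $z$ for $\psi$ defines a linear form on $H_1(W;R_\psi)$ with $[\gamma]\mapsto z(\gamma)$, and over a field every linear form arises in this way.

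\begin{lemma}\label{lem:integral}
Let $M$ be a closed connected oriented $3$--manifold and $\xi$ a character of finite order $N>1$. Put $R_N=\Z[e^{2\pi\sqrt{-1}/N},1/N]$. Then $\Tor(M;\xi)\in R_N$. It lies in a maximal ideal $\mathfrak p$ if and only if $H_*(M;(R_N/\mathfrak p)_\xi)\ne0$.
\end{lemma}
\begin{proof}
Take a cell structure with one $0$--cell and one $3$--cell. The character $\xi$ stays non--trivial modulo $\mathfrak p$, so $H_0$ and $H_3$ vanish over $R_N/\mathfrak p$. Hence $\partial_1$ and $\partial_3$ each have an entry outside $\mathfrak p$. Up to sign, the torsion is the complementary minor of $\partial_2$ divided by these two entries. Over $\C$ and over $R_N/\mathfrak p$ alike, the complex is acyclic exactly when this minor is non--zero. As $\mathfrak p$ is arbitrary, both claims follow.
\end{proof}

\subsection{Cyclic covers and metabelian representations}
Let $E_K$ be the exterior of $K$, $\pi$ its fundamental group, and $\alpha\colon\pi\to\Z$ the abelianization with $\alpha(\mu)=1$. Fix $n\geq2$. The $n$--fold cyclic cover $\hE$ of $E_K$ has fundamental group $\hpi=\alpha^{-1}(n\Z)$. Its peripheral subgroup is generated by $\hmu=\mu^n$ and $\lambda$. We write $X(\gamma)$ for the Dehn filling of $X$ along a slope $\gamma$, so that $\Sigma_n=\hE(\hmu)$.

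Throughout, $\xi$ is a non--trivial character of $H_1(\Sigma_n;\Z)$, possibly of infinite order. We regard it as a character of $\hpi$. It is trivial on $\hmu$, and also on $\lambda$ because a Seifert surface lifts to $\hE$. Put $\xi_j(\gamma)=\xi(\mu^{-j}\gamma\mu^j)$ for $j\in\Z/n$. The induced representation $\rho_\xi\colon\pi\to\GL_n(\C)$ is given on a basis $(e_j)_{j\in\Z/n}$ by
$$
\rho_\xi(\mu)e_j=e_{j+1},\qquad\rho_\xi(\gamma)e_j=\xi_j(\gamma)e_j\quad(\gamma\in\hpi).
$$
For $n=2$, the group $H_1(\Sigma_2;\Z)$ has odd order and $\xi_1=\xi^{-1}$. In this case $\rho_\xi$ has dihedral image, and $\rho=(\sqrt{-1})^{-\alpha}\rho_\xi$ takes values in $\mathrm{SU}(2)$. This $\rho$ is, up to conjugation, the metabelian representation which corresponds to $\xi$ in \cite{Y}.

\subsection{The twisted Alexander module and polynomial}\label{sub:module}
Let $X$ be a compact connected oriented $3$--manifold whose boundary is a torus. It is simple homotopy equivalent to a $2$--complex with one vertex, $r+1$ edges and $r$ faces, and we compute twisted chains with this complex. Let $R$ be $\C$ or $\Lambda=\C[s^{\pm1}]$, and suppose that $\psi(\gamma_0)-1$ is a unit of $R$ for some $\gamma_0$. Then $e=c(\gamma_0)/(\psi(\gamma_0)-1)$ has boundary $1$, so $C_1=Z\oplus Re$, where $Z$ is the free module of $1$--cycles. Choose a basis of $Z$ which, together with $e$, has determinant one with respect to the cellular basis. The boundary operator $C_2\to Z$ becomes an $r\times r$ matrix
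$$
A=(a_1,\dots,a_r).
$$
It presents $H_1(X;R_\psi)$, and $\det A$ represents the torsion of $X$ over the fraction field of $R$.

We apply this to $X=\hE$ and to the character $\psi_s(\gamma)=\xi(\gamma)s^{\alpha(\gamma)/n}$. A suitable $\gamma_0$ exists: multiply any element outside $\ker\xi$ by a power of $\hmu$ to bring it into $\ker\alpha$. We define
$$
\cA_\xi=H_1(\hE;\Lambda_{\psi_s})=\operatorname{coker}A(s),\qquad\Delta_\xi(s)=\det A(s).
$$
For every $s_0\in\C^\times$ the matrix $A(s_0)$ presents the homology twisted by $\psi_{s_0}$. In particular $\cA_\xi/(s-1)\cA_\xi=H_1(\hE;\C_\xi)$. We put $\el=[\lambda]\in\cA_\xi$, and we let $\mm\in\cA_\xi$ be any element which reduces to $[\hmu]\in H_1(\hE;\C_\xi)$. One choice is the class of $c(\hmu)-(s-1)e$.

The representation $t^\alpha\rho_\xi$ is induced from $\psi_{t^n}$. Hence Wada's twisted Alexander polynomial \cite{Wada} of $\rho_\xi$ is $\Delta_{K,\rho_\xi}(t)\doteq\Delta_\xi(t^n)$; see \cite{KL,HKL}. For $n=2$ this says that $\Delta_{K,\rho}(\sqrt{-1}\,t)\doteq\Delta_\xi(t^2)$.

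By the degree of a Laurent polynomial we mean its span. If $K$ has genus $g$ and $\Delta_\xi\neq0$, then $\deg\Delta_\xi\le2g-1$. If $K$ is fibered, then $\Delta_\xi$ has a monic representative and has degree exactly $2g-1$ \cite{FK,GKM}.

\subsection{Character varieties}
A first order deformation of a representation $\rho'\colon\pi\to\SL_n(\C)$ has the form $\gamma\mapsto(1+\varepsilon u(\gamma))\rho'(\gamma)$, where $\varepsilon^2=0$ and $u$ is a cocycle with values in $\mathfrak{sl}_n(\C)$. The derivative of the trace function $I_\gamma$ is
$$
dI_\gamma(u)=\tr\bigl(u(\gamma)\rho'(\gamma)\bigr).
$$
We regard $dI_\gamma$ as a linear form on $H^1(\pi;\mathfrak{sl}_n(\C))$. For irreducible $\rho'$ this space is the Zariski tangent space of the character variety with its scheme structure. We will need neither irreducibility nor smoothness.

\section{Main results}\label{sec:main}

\subsection{Torsion of Dehn fillings}
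Let $X$ be as in Subsection~\ref{sub:module}, and let $\xi$ be a non--trivial character of $\pi_1(X)$ which is trivial on $\pi_1(\partial X)$. The boundary torus gives a $2$--cycle $T=(T_1,\dots,T_r)$ of $C_*(X;\C_\xi)$. A Dehn filling along $\gamma$ adds a $2$--cell with boundary $c(\gamma)$ and a $3$--cell with boundary $\pm T$. Since $H_3(X(\gamma);\C_\xi)=0$, we have $T\ne0$. We number the faces so that $T_1\ne0$ and put
$$
f(v)=\det(v,a_2,\dots,a_r)/T_1\qquad(v\in Z).
$$

\begin{lemma}\label{lem:filling}
The map $f$ induces a linear form on $H_1(X;\C_\xi)$, and $\Tor(X(\gamma);\xi)\doteq f([\gamma])$ for every slope $\gamma$.
\end{lemma}
\begin{proof}
Clearly $f$ kills $a_2,\dots,a_r$. It kills $a_1$ because $\sum T_ja_j=0$. After splitting off $\C e\to C_0$, the complex of $X(\gamma)$ is
$$
0\to\C\xrightarrow{(\pm T,0)}\C^r\oplus\C\xrightarrow{(A,\,c(\gamma))}Z\to0 .
$$
In the middle term, replace the first basis vector by $(T,0)$. This change of basis has determinant $T_1$, and the remaining basis vectors map to $a_2,\dots,a_r,c(\gamma)$. So the complex is acyclic exactly when $f(c(\gamma))\neq0$, and its torsion is then $\pm f(c(\gamma))$.
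\end{proof}

Now let $X=\hE$. Over $\Lambda$ the boundary torus gives a chain $T(s)$ which specializes to $T$ at $s=1$. With a suitable orientation, its boundary is
\begin{equation}\label{eq:torus}
A(s)T(s)=(s-1)\,c(\lambda).
\end{equation}

\begin{proposition}\label{prop:P}
The quotient $P_\xi(s)=\Delta_\xi(s)/(s-1)$ is a Laurent polynomial, and $f([\lambda])=P_\xi(1)$.
\end{proposition}
\begin{proof}
By \eqref{eq:torus},
\begin{equation}\label{eq:cramer}
T_1(s)\,\Delta_\xi(s)=(s-1)\det(c(\lambda),a_2,\dots,a_r).
\end{equation}
Both claims follow because $T_1(1)\ne0$.
\end{proof}

From now on we represent the torsion of $\Sigma_n$ by the number
$$
\Tor(\Sigma_n;\xi)=f([\hmu]).
$$
Thus the two torsions are normalized together: if $\Delta_\xi$ is replaced by $\pm\xi(\gamma)s^k\Delta_\xi$, then $\Tor(\Sigma_n;\xi)$ is multiplied by $\pm\xi(\gamma)$. For coprime integers $a$ and $b$, Lemma~\ref{lem:filling} gives
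\begin{equation}\label{eq:linear}
\Tor(\hE(\hmu^a\lambda^b);\xi)\doteq a\Tor(\Sigma_n;\xi)+b\,P_\xi(1).
\end{equation}

\subsection{Vanishing of the twisted Alexander polynomial}
We give two conditions under which $\Delta_\xi$ is not identically zero. The first is the well--known argument of A.~Casson and C.~Gordon \cite{CG}.

\begin{lemma}\label{lem:CG}
If the order of $\xi$ is a power of a prime $p$, then $\Delta_\xi\neq0$.
\end{lemma}
\begin{proof}
The twisted complex of $\hE$ is defined over $\Z[\zeta][s^{\pm1}]$, where $\zeta$ generates the image of $\xi$. Map this ring to $\F_p[s^{\pm1}]$ by $\zeta\mapsto1$. We obtain the mod $p$ chain complex of the infinite cyclic cover of $E_K$, which becomes acyclic over $\F_p(s)$ since $\Delta_K(1)=\pm1$. Ranks can only drop under reduction, so the original complex is acyclic over $\C(s)$.
\end{proof}

\begin{proposition}\label{prop:quaternion}
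Let $n=2$. If $\Delta_\xi=0$, then $\Tor(\Sigma_2;\xi)=0$.
\end{proposition}
\begin{proof}
Let $x$ be a positive real number. The representation $(\sqrt{-1}\,x)^\alpha\rho_\xi=(-x)^\alpha\rho$ takes values in real multiples of $\mathrm{SU}(2)$. It therefore commutes with an antilinear map of $\C^2$ whose square is $-1$. Hence the first homology group of $E_K$ twisted by it is a vector space over the quaternions, and has even complex dimension. By Shapiro's lemma this group is the cokernel of $A(-x^2)$.

If $\det A(s)=0$, it follows that $A(s)$ has corank at least two for every negative real $s$. So all its minors of size $r-1$ vanish identically, and $\dim H_1(\hE;\C_\xi)\ge2$. The quotient of this space by the line $\C[\hmu]$ is $H_1(\Sigma_2;\C_\xi)$, which is therefore non--zero.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $K$ be a knot, $n\ge2$, and $\xi$ a non--trivial character of $H_1(\Sigma_n;\Z)$. Then
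\begin{equation}\label{eq:main}
\frac{\Delta_\xi(s)}{s-1}\,\mm=\Tor(\Sigma_n;\xi)\,\el\quad\text{in }\cA_\xi .
\end{equation}
Moreover:
\begin{enumerate}
\item If $\Delta_\xi\ne0$, then $\el\neq0$, so the torsion is the only complex number satisfying \eqref{eq:main}. This applies whenever $K$ is fibered or $\xi$ has prime power order.
\item If $\Delta_\xi=0$ and $n=2$, then the torsion is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\tau=\Tor(\Sigma_n;\xi)$. Let $m\in Z$ represent $\mm$, and let $l=c(\lambda)$. The linear relation among the $r+1$ vectors $m,l,a_2,\dots,a_r$ of $Z\cong\Lambda^r$ shows that
$$
\det(l,a_2,\dots,a_r)\,m-\det(m,a_2,\dots,a_r)\,l\in\Lambda a_2+\dots+\Lambda a_r .
$$
The first determinant is $T_1P_\xi$ by \eqref{eq:cramer}. The second is congruent to $T_1\tau$ modulo $s-1$, and $(s-1)\el=0$ by \eqref{eq:torus}. Hence $T_1(s)$ annihilates the element $P_\xi\mm-\tau\el$ of $\cA_\xi$. So does $s-1$, since $\Delta_\xi=\det A$ annihilates $\cA_\xi$. As $T_1(s)$ and $s-1$ are coprime, this element is zero.

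Suppose that $\Delta_\xi\ne0$ and $l=Av$. Then $A$ is injective, and \eqref{eq:torus} gives $T=(s-1)v$. This contradicts $T_1(1)\ne0$. The last sentence of (1) follows from Subsection~\ref{sub:module} and Lemma~\ref{lem:CG}. Statement (2) is Proposition~\ref{prop:quaternion}.
\end{proof}

\begin{remark}\label{rem:leading}
The theorem can be read as a product formula. Suppose that the torsion and $\Delta_\xi$ are non--zero, and let $k$ be the order of $\Delta_\xi$ at $s=1$. Since $H_1(\Sigma_n;\C_\xi)=0$, the localization of $\cA_\xi$ at $s-1$ is generated by $\mm$, and is isomorphic to $\Lambda/(s-1)^k$. In it we have $\el=\ell_\xi\,(s-1)^{k-1}\mm$ for a unique $\ell_\xi\in\C^\times$, and
$$
\Tor(\Sigma_n;\xi)=\frac1{\ell_\xi}\,\lim_{s\to1}\frac{\Delta_\xi(s)}{(s-1)^k}.
$$
The number $\ell_\xi$ depends only on the module and its two peripheral elements. For $k=1$ it is the twisted self--linking number of the branch curve. The case treated in \cite{Y} is $n=2$, $k=1$.
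\end{remark}

\subsection{The formula on the character variety}
The group $H_1(\Sigma_n;\Z)$ is a quotient of the Alexander module of $K$, on which $t-1$ is invertible. So there is a unique character $\eta$ of $H_1(\Sigma_n;\Z)$ with $\xi=\eta_0\eta_1^{-1}$. Choose $\kappa$ with $\kappa^n=(-1)^{n-1}$ and put
$$
\rho'=\kappa^\alpha\rho_\eta\colon\pi\to\SL_n(\C).
$$
For $n=2$ we have $\xi=\eta^2$, and $\rho'$ is the representation in \eqref{eq:Y}.

\begin{theorem}\label{thm:char}
For all $K$, $n\geq2$ and $\xi\neq1$, the following holds at $\rho'$:
\begin{equation}\label{eq:char}
nP_\xi(1)\,dI_\mu=\Tor(\Sigma_n;\xi)\,(dI_{\lambda\mu}-dI_\mu).
\end{equation}
There is a tangent vector on which $dI_\mu$ and $dI_{\lambda\mu}-dI_\mu$ take the values $\Tor(\Sigma_n;\xi)$ and $nP_\xi(1)$. In particular, if $P_\xi(1)\neq0$, then
$$
\Tor(\Sigma_n;\xi)=P_\xi(1)\,\frac{n\,dI_\mu}{dI_{\lambda\mu}-dI_\mu}.
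$$
\end{theorem}
\begin{proof}
Let $u$ be a cocycle, and let $z(\gamma)$ be the $(0,1)$--entry of $u(\gamma)$. On $\hpi$ the map $z$ is a crossed homomorphism for $\eta_0\eta_1^{-1}=\xi$. Reducing \eqref{eq:main} modulo $s-1$ and applying $z$, we get
$$
P_\xi(1)\,z(\hmu)=\Tor(\Sigma_n;\xi)\,z(\lambda).
$$
Put $S=\rho_\eta(\mu)$, so that $\tr(BS)=\sum_jB_{j,j+1}$ for any matrix $B$. From $u(\hmu)=\sum_{j=0}^{n-1}S^ju(\mu)S^{-j}$ we obtain $z(\hmu)=\tr(u(\mu)S)$. Hence
$$
dI_\mu(u)=\kappa\,z(\hmu).
$$
Since $\rho'(\lambda)=1$, we have $u(\lambda\mu)=u(\lambda)+u(\mu)$. Comparison with $u(\mu\lambda)$ shows that $u(\lambda)$ commutes with $S$, so all its $(j,j+1)$--entries equal $z(\lambda)$. Hence
$$
(dI_{\lambda\mu}-dI_\mu)(u)=\kappa\tr(u(\lambda)S)=\kappa n\,z(\lambda).
$$
This proves \eqref{eq:char}.

The matrix units in the positions $(j,j+1)$ span a $\pi$--submodule of $\mathfrak{sl}_n(\C)$ which is induced from $\C_\xi$. By Shapiro's lemma, every class in $H^1(\hpi;\C_\xi)$ is represented by $z$ for some $u$. The class $\kappa^{-1}f$ gives the required tangent vector.
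\end{proof}

\begin{remark}\label{rem:recover}
Let $n=2$. Then $H_1(E_K;\mathfrak{sl}_2(\C))\cong H_1(\hE;\C_\xi)$, and $\rho'$ is $\lambda$--regular exactly when $[\lambda]$ is a basis of this space. By \eqref{eq:linear} this means that $P_\xi(1)\ne0$. In that case the character variety is a smooth curve near $[\rho']$. Let $M$ and $L$ be the eigenvalues of $\mu$ and $\lambda$ on a common eigenvector. Then $F=(2\,d\log M/d\log L)^2$. At $\rho'$, where $L=1$, we have
$$
dI_\mu=(M-M^{-1})\,d\log M,\qquad dI_{\lambda\mu}-dI_\mu=(M-M^{-1})\,d\log L .
$$
Thus Theorem~\ref{thm:char} gives $\Tor(\Sigma_2;\xi)^2=P_\xi(1)^2F([\rho'])$, and hence \eqref{eq:Y}.
\end{remark}

\subsection{A congruence for double branched covers}
In this subsection $n=2$, so $\xi$ has odd order $N$. Let $U_N$ be the group of $N$--th roots of unity, and $D=U_N\rtimes\langle\sigma\rangle$ the dihedral group of order $2N$. The next lemma is a case of Lee's theory \cite{Lee}; we include a proof.

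\begin{lemma}\label{lem:parity}
Let $M$ be a closed connected oriented $3$--manifold and $h\colon\pi_1(M)\to D$ a surjection, where $N>1$ is odd. Suppose that the double cover $\widehat M$ given by $h^{-1}(U_N)$ is a mod $2$ homology sphere. Let $\F$ be a field of characteristic two and $\chi\colon U_N\to\F^\times$ a non--trivial character. Then $H_1(\widehat M;\F_{\chi h})$ has odd dimension.
\end{lemma}
\begin{proof}
For a space $Y$ over $BD$, let $\widetilde Y$ be the associated principal $D$--cover. Let $H_i^\chi(Y)$ be the $\chi$--eigenspace of $U_N$ in $H_i(\widetilde Y;\F)$, and $b_i(Y)$ its dimension; use the same notation for pairs. Taking eigenspaces is exact because $N$ is odd, and $\sigma$ exchanges the eigenspaces of $\chi$ and $\chi^{-1}$. For a closed oriented $3$--manifold $Y$ over $BD$, put $\beta(Y)=b_0(Y)+b_1(Y)\in\Z/2$.

We claim that $\beta(Y)=0$ if $Y$ bounds a compact oriented $4$--manifold $W$ over $BD$. Poincar\'e duality gives $b_i(W,Y)=b_{4-i}(W)$. Let $j\colon H_2^\chi(W)\to H_2^\chi(W,Y)$ be the natural map. Adding the dimensions in the exact sequence of the pair from $\operatorname{im}j$ onwards, we find
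$$
\beta(Y)\equiv\operatorname{rank}j+\sum_{i=0}^4b_i(W)\pmod2 .
$$
The sum is even, since each cell of $W$ contributes two dimensions to the $\chi$--part of the chain complex. The rank of $j$ is the rank of the bilinear form $(x,y)\mapsto x\cdot\sigma y$ on $H_2^\chi(W)$.

This form is defined on all of $H_2(\widetilde W;\F_2)$, where it is symmetric. Represent a class $x\in H_2(\widetilde W;\F_2)$ by a map $g$ of a closed surface whose projection to $\widetilde W/\sigma$ is an immersion with transverse double points. Then $x\cdot\sigma x$ counts the pairs $(a,b)$ with $g(a)=\sigma g(b)$. Exchanging $a$ and $b$ is a free involution on these pairs, so $x\cdot\sigma x=0$. Thus the form is alternating. It remains so over $\F$ and on any subspace, and its rank is even. The claim follows.

Hence $\beta$ is a homomorphism from the oriented bordism group $\Omega_3(BD)\cong H_3(D;\Z)$ to $\Z/2$. Let $h_0$ be the composite of $h$ with $D\to\langle\sigma\rangle\subset D$. The classes of $(M,h)$ and $(M,h_0)$ have the same image in $H_3(\Z/2;\Z)$, and the kernel of $H_3(D;\Z)\to H_3(\Z/2;\Z)$ has odd order. So $\beta(M,h)=\beta(M,h_0)$. The cover associated with $h_0$ consists of $N$ copies of $\widehat M$, permuted freely by $U_N$. Therefore
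$$
\beta(M,h_0)=\dim H_0(\widehat M;\F)+\dim H_1(\widehat M;\F)=1 .
$$
For $h$ we have $b_0=0$ and $b_1=\dim H_1(\widehat M;\F_{\chi h})$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:mod2}
Let $K$ be any knot and $\xi$ a character of $H_1(\Sigma_2;\Z)$ of order $N>1$. Then $\Tor(\Sigma_2;\xi)$ and $P_\xi(1)$ lie in $R_N$, and
$$
\Tor(\Sigma_2;\xi)\equiv P_\xi(1)\pmod{2R_N}.
$$
\end{theorem}
\begin{proof}
Both numbers are torsions of closed manifolds by \eqref{eq:linear}, so they lie in $R_N$ by Lemma~\ref{lem:integral}. Let $M=E_K(\mu^2\lambda)$ be the result of $2$--surgery on $K$. The representation $\rho_\xi$ has image $D$ and kills $\mu^2\lambda$, so it gives a surjection $\pi_1(M)\to D$. The corresponding double cover is $\widehat M=\hE(\hmu\lambda)$. Since $\lambda$ is null--homologous in $\hE$, the group $H_1(\widehat M;\Z)\cong H_1(\Sigma_2;\Z)$ has odd order.

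Let $\mathfrak p$ be a maximal ideal of $R_N$ containing $2$. By Lemma~\ref{lem:parity}, $H_1(\widehat M;(R_N/\mathfrak p)_\xi)\neq0$. By Lemma~\ref{lem:integral} and \eqref{eq:linear},
$$
\Tor(\Sigma_2;\xi)+P_\xi(1)\doteq\Tor(\widehat M;\xi)\in\mathfrak p .
$$
As $N$ is odd, $2$ is unramified in $R_N$, and the intersection of these ideals is $2R_N$.
\end{proof}

Together with Remark~\ref{rem:recover}, this gives a criterion for regularity.

\begin{corollary}\label{cor:regular}
If $\Tor(\Sigma_2;\xi)\notin2R_N$, then $\rho'$ is $\lambda$--regular.
\end{corollary}

\subsection{Examples and sharpness}

\begin{example}
Let $K$ be a trefoil, with any $n\geq2$ and any $\xi\ne1$. Since $K$ is fibered of genus one, $\Delta_\xi\doteq s-1$. For one choice of sign $\mu^6\lambda^{\pm1}$ is central in $\pi$, so $\delta=\hmu^6\lambda^{\pm n}$ is central in $\hpi$. Comparing $c(\delta\gamma_0)$ with $c(\gamma_0\delta)$ gives $6[\hmu]\pm n[\lambda]=0$ in $H_1(\hE;\C_\xi)$. Applying $f$, we obtain $\Tor(\Sigma_n;\xi)\doteq n/6$.
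\end{example}

\begin{example}\label{ex:pretzel}
Let $n=2$, and let $K_j$ be the pretzel knot $P(3,2j,-3)$ with $j\neq0$; thus $K_1$ is $8_{20}$ up to mirror image. It is an even symmetric union of the trefoil. So its group maps onto the trefoil group, with all meridians of the middle tangle going to one meridian $\mu$. By \cite[Theorem~1.6]{BKN}, pulling back a representation $\varrho$ over any field turns the twisted Alexander polynomial $\Delta$ of the trefoil into $\Delta^2\det(t\varrho(\mu)-1)$, up to a unit. Let $\xi$ be the pull--back of a character of order three. Then $\Delta_\xi$ is a monomial times $(s-1)^3$. Since $\rho_\xi$ is conjugate to an integral representation, we may apply the same theorem over every $\F_p$, and we find
$$
\Delta_\xi(s)\doteq(s-1)^3\quad\text{for all }j .
$$

Let $X$ be the double branched cover of the complement of the middle tangle. The character $\xi$ is trivial on $\partial X$. There is a basis $\delta_0,\delta_\infty$ of $H_1(\partial X;\Z)$ with
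$$
X(\delta_0)=L(3,1)\#L(3,2),\qquad X(\delta_\infty)=S^1\times S^2,\qquad X(\delta_0+2j\delta_\infty)=\Sigma_2 .
$$
The first manifold has torsion zero, as $\xi$ is non--trivial on both summands. The second has torsion $(\omega-1)^{-2}$, where $\omega$ is a primitive cube root of unity. Lemma~\ref{lem:filling} gives
$$
\Tor(\Sigma_2;\xi)\doteq2j/3 .
$$

Thus $\rho'$ is not $\lambda$--regular and \eqref{eq:Y} does not apply, while Remark~\ref{rem:leading} applies with $k=3$. The family also shows that $\Delta_\xi$ alone does not determine the torsion. Finally, for $j=1$ we have $P_\xi(1)=0$ and the torsion generates $2R_3$. So the ideal in Theorem~\ref{thm:mod2} cannot be replaced by any ideal which does not contain $2$.
\end{example}

The next result shows that Theorem~\ref{thm:main}\,(2) does not extend to all $n$. It rules out any formula for all $n$ and $\xi$ which has a Taylor coefficient of $\Delta_\xi$ as a factor.

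\begin{proposition}\label{prop:counter}
There are a knot $K$ in $S^3$ and a non--trivial character $\xi$ of $H_1(\Sigma_3;\Z)$ such that $\Delta_\xi=0$ and $\Tor(\Sigma_3;\xi)\ne0$.
\end{proposition}
\begin{proof}
\emph{The initial knot.} Let $K_0$ be the twist knot $J(14,2)$. Its group is
$$
\langle x,y,\mu\mid\mu x^7\mu^{-1}=x^7y^{-1},\ \mu y^{-1}x\mu^{-1}=y^{-1}\rangle ,
$$
with $\alpha(x)=\alpha(y)=0$; see \cite[Section~4.1]{TY}. The Alexander module is generated by $x$ and has the relation $7t^2-13t+7$, which is $7(1+t+t^2)$ modulo $10$. Hence the triple branched cover has a character $\xi$ whose values on $x,tx,t^2x$ are
$$
x_0=-\theta,\qquad x_1=\theta^{-1},\qquad x_2=-1,
$$
where $\theta$ is a primitive fifth root of unity.

Wada's matrix for $\rho_\xi$, with the columns of $\mu$ deleted, has the form $tB_1-B_0$. The $6\times6$ matrices $B_0$ and $B_1$ are block triangular, and their determinants are non--zero multiples of $\prod_i(1+x_i+\dots+x_i^6)\ne0$. Wada's denominator has degree $3$. So $\Delta_\xi(s)$ has degree one for $K_0$, and $P_\xi(1)\ne0$. Let $M$ be the filling along $\lambda$ of the triple cover of $E_{K_0}$, and let $c$ be the core of the filling. By \eqref{eq:linear}, $M$ is acyclic for $\xi$. It is also acyclic for $\psi_s$ over $\C(s)$, since the filling solid torus and its boundary are.

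\emph{The surgery.} Let $\lambda'$ and $\lambda''$ be two preferred longitudes of $K_0$ which bound a thin annulus $Q$ on a torus parallel to $\partial E_{K_0}$. Let $V\subset E_{K_0}\setminus Q$ be a solid torus whose core is freely homotopic to $x$ in $E_{K_0}$. By crossing changes away from $K_0$, we arrange that in $S^3$ the solid torus $V$ is unknotted and is separated from $Q$ by a sphere. Put
$$
d(z)=z^2-z+1-z^{-1}+z^{-2}.
$$
This polynomial is symmetric and $d(1)=1$. By J.~Levine's construction \cite{Levine}, there is a knot $w\subset V$, null--homotopic in $V$ and unknotted in $S^3$, which with framing $+1$ has equivariant self--linking number $d$ in the universal cover of $V$.

Let $\gamma$ be a band sum of $\lambda'$ and $w$, along a band in $E_{K_0}$ which crosses the sphere once and avoids $\lambda''$. In $S^3$ the link $\gamma\cup\lambda''$ is isotopic to $\partial Q$. So surgery with framing $+1$ on $\gamma$ and $-1$ on $\lambda''$ gives $S^3$ again. Let $K$ be the image of $K_0$. The two surgery curves lift to a framed link $L\subset M$ with six components. The characters $\xi$ and $\psi_s$ are trivial on these components, so they induce the corresponding characters for $K$.

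\emph{The linking matrices.} In an acyclic closed $3$--manifold, the twisted first homology of the complement of such a link has the meridians as a basis. Hence the twisted linking matrix presents the first homology of the surgered manifold. Linking numbers are bilinear, so we may replace each lift of $\gamma$ by the sum of a lift of $\lambda'$ and a lift of $w$.

The lifts of $\lambda'$ and $\lambda''$ bound disjoint meridian disks of $c$, which induce the zero framing. The lift of $w$ in the $i$--th lift of $V$ bounds a twisted chain in that solid torus. So it has self--linking number $d(x_i)$, and it links neither $c$ nor the other curves. For both $\xi$ and $\psi_s$, the linking matrix of $L$ is therefore
$$
\operatorname{diag}\bigl(d(x_0),d(x_1),d(x_2),-1,-1,-1\bigr).
$$
Here $d(x_0)=0$, while $d(x_1)$ and $d(x_2)$ are non--zero.

Surgery on $L$ gives the filling $\hE(\lambda)$ for $K$. As the matrix is singular, this manifold is not acyclic over $\C(s)$, and so $\Delta_\xi=0$ for $K$. The branched cover $\Sigma_3$ of $K$ is obtained by an integral surgery on $L\cup c$. Its linking matrix for $\xi$ is the diagonal matrix above, bordered by a row and a column whose off--diagonal entries are non--zero. Expanding along the row and the column of $d(x_0)$, we see that the determinant is a non--zero multiple of $d(x_1)d(x_2)$. Thus $H_1(\Sigma_3;\C_\xi)=0$. Since $H_0$, $H_3$ and the Euler characteristic also vanish, $\Sigma_3$ is acyclic.
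\end{proof}

\section{Application to two--bridge knots}\label{sec:twobridge}
In this section $n=2$. Theorem~\ref{thm:mod2} lets us read the torsion of a lens space modulo two from the twisted Alexander polynomial. In Subsection~\ref{sub:roots} we prove a statement on roots of unity which takes the place of the Franz independence lemma. In Subsection~\ref{sub:class} we deduce the classification.

\subsection{Sums of roots of unity modulo two}\label{sub:roots}
All roots of unity below have odd order, and congruences are taken modulo $2$ in the ring which they generate. Complex conjugation preserves congruences. The difference of two distinct roots of unity divides an odd integer, so it is a unit modulo $2$. We call a finite set of roots of unity \emph{null} if its sum is congruent to $0$. We follow the usual method for vanishing sums \cite{CJ}. As before, $\omega$ is a primitive cube root of unity.

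\begin{lemma}\label{lem:roots}
No null set has $1$, $2$ or $4$ elements, and a null set with $3$ elements is a coset of $U_3$. If $S$ is a non--empty null set with $|S|\le8$, $S^{-1}=S$ and $1\notin S$, then $S$ is one of the following:
\begin{enumerate}
\item[(a)] $xU_3\cup x^{-1}U_3$, with $x\notin U_3$;
\item[(b)] $\{\omega^{\pm1},\theta^{\pm1},\theta^{\pm2}\}$, with $\theta$ of order $5$;
\item[(c)] $\{\omega^{\pm1},\theta^{\pm2},(\omega\theta)^{\pm1},(\omega^{-1}\theta)^{\pm1}\}$, with $\theta$ of order $5$;
\item[(d)] $\{\omega^{\pm1},\theta^{\pm1},\theta^{\pm2},\theta^{\pm3}\}$, with $\theta$ of order $7$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases of one and two elements are clear. For a null set with $k$ elements, the elementary symmetric functions satisfy $e_1\equiv0$ and $e_{k-1}=e_k\overline{e_1}\equiv0$. For $k=3$ the elements thus have congruent, hence equal, cubes. For $k=4$ the polynomial $\prod(z-x_i)$ has derivative congruent to zero. This is impossible, since the derivative at $x_1$ is a unit.

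Now let $S$ be as in the statement. Suppose that a non--empty null subset $S'$ of $S$ is disjoint from its inverse. Then $|S'|\le4$, so $S'$ is a coset of $U_3$. The complement of $S'\cup S'^{-1}$ in $S$ is null with at most two elements, hence empty, and we are in case (a). Assume from now on that there is no such subset.

Let $N$ be the least common multiple of the orders of the elements of $S$, and $N_0$ the product of its prime divisors. Representatives of $U_N/U_{N_0}$ form a basis of $\Z[U_N]\subset\C$ over the subring generated by $U_{N_0}$. So the part of $S$ in each coset is null. A non--trivial coset is disjoint from its inverse, and therefore $N=N_0$.

Write $N=\ell m$, where $\ell$ is the largest prime divisor, and $S=\bigsqcup_{\theta\in U_\ell}\theta S_\theta$ with $S_\theta\subset U_m$. The elements of $U_\ell\setminus\{1\}$ form a basis over the ring generated by $U_m$, and their sum is $-1$. So the sums of all the sets $S_\theta$ are congruent to one element $g$. Some $S_\theta$ with $\theta\neq1$ is non--empty, and our assumption gives $g\not\equiv0$. Hence every $S_\theta$ is non--empty.

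The set $S_1$ is closed under inversion and omits $1$. So $|S_1|\geq2$, $m>1$ and $\ell\ge5$. From $\ell+1\le|S|\le8$ we get $\ell\in\{5,7\}$, and some $S_\theta$ is a singleton $\{x\}$. Then $S_{\theta^{-1}}=\{x^{-1}\}$ and $x\equiv x^{-1}$, so $x=1$ and $g\equiv1$. Consequently each $S_\theta$ with one element is $\{1\}$, and each $S_\theta$ with two elements is $\{\omega^{\pm1}\}$.

If $\ell=7$, the sizes of the $S_\theta$ must be $2,1,\dots,1$, which gives (d). If $\ell=5$, then $m=3$, and every $S_\theta$ is $\{1\}$ or $\{\omega^{\pm1}\}$. The latter occurs for $\theta=1$ and for at most one other pair $\theta^{\pm1}$. This gives (b) or (c).
\end{proof}

\subsection{Classification by one twisted Alexander polynomial}\label{sub:class}
Let $\bb(p,q)$ be the two--bridge knot with double branched cover $L(p,q)$, where $p\ge3$ is odd. By H.~Schubert's theorem \cite{Schubert}, $\bb(p,q)$ and $\bb(p',q')$ agree up to mirror image if and only if $p=p'$ and $q'\equiv\pm q^{\pm1}\pmod p$. We then write $\bb(p,q)\sim\bb(p',q')$.

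Let $\xi$ have order $d>1$. There is a primitive $d$--th root of unity $\zeta$ such that
$$
\Tor(L(p,q);\xi)\doteq\bigl((\zeta-1)(\zeta^q-1)\bigr)^{-1};
$$
see \cite[Section~10]{Turaev01}. This is a unit modulo $2$. So Corollary~\ref{cor:regular} gives a new proof of the $\lambda$--regularity asserted for two--bridge knots in \cite[Section~4]{Y}.

\begin{proposition}\label{prop:values}
Let $\xi$ and $\xi'$ be characters of orders $d,d'>1$ for the knots $\bb(p,q)$ and $\bb(p',q')$. Suppose that $P_\xi(1)$ and $P_{\xi'}(1)$ are congruent modulo $2$, up to a root of unity of odd order. Then either $\bb(d,q)\sim\bb(d',q')$, or these two knots form, up to mirror images, one of the pairs
$$
\{\bb(3,1),\bb(5,2)\},\qquad\{\bb(5,1),\bb(15,4)\},\qquad\{\bb(7,2),\bb(21,8)\}.
$$
\end{proposition}
\begin{proof}
Write $\zeta=uv$ and $\zeta^q=u/v$ with $u,v\in U_d$. Then
$$
(\zeta-1)(\zeta^q-1)=u\,(u+u^{-1}-v-v^{-1}).
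$$
Define $u'$ and $v'$ from $\xi'$ in the same way. By Theorem~\ref{thm:mod2},
$$
u+u^{-1}+v+v^{-1}\equiv\epsilon\,(u'+u'^{-1}+v'+v'^{-1})
$$
for a root of unity $\epsilon$. Both sums are real and are units modulo $2$. Complex conjugation gives $\epsilon^2\equiv1$, so $\epsilon=1$.

Call $\{x^{\pm1}\}$ the class of $x$. The classes of $u$ and $v$ are distinct, because $uv$ and $u/v$ both have order $d>1$. The unordered pair of these two classes determines the unordered pair of the classes of $\zeta$ and $\zeta^q$. Hence it determines $\bb(d,q)$ up to mirror image. If the pairs for $\xi$ and $\xi'$ coincide, we are done.

Otherwise, discard a common class if there is one, and discard the class $\{1\}$, for which $1+1^{-1}\equiv0$. The union $S$ of the remaining classes is a non--empty null set. It cannot have $2$ or $4$ elements, so the four classes are distinct, and $S$ appears in Lemma~\ref{lem:roots}. If $|S|=6$, the fourth class is $\{1\}$. We go through the ways of dividing the four classes into two pairs. In each pair, the product and the quotient must have the same order.

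In case (a) we may choose $x$ so that the pairs are $\{1,x\}$ and $\{x\omega,x\omega^{-1}\}$. Then $x^2$ and $\omega^2$ have the same order, contrary to $x\notin U_3$.

In case (c), two of the three classes of order divisible by $3$ form a pair. Exactly one of their product and their quotient has order divisible by $3$, which is again a contradiction.

In case (b), for a suitable $\theta$, there are two possibilities. The pairs $\{1,\omega\}$ and $\{\theta,\theta^2\}$ give $\bb(3,1)$ and $\bb(5,2)$. The pairs $\{1,\theta\}$ and $\{\theta^2,\omega\}$ give $\bb(5,1)$ and $\bb(15,4)$.

In case (d), for a suitable $\theta$, the pairs are $\{\theta^2,\theta^3\}$ and $\{\theta,\omega\}$. They give $\bb(7,2)$ and $\bb(21,8)$.
\end{proof}

\begin{theorem}\label{thm:twobridge}
Let $K$ and $K'$ be two--bridge knots, and let $\xi$ and $\xi'$ be injective characters of the first homology groups of their double branched covers. If $\Delta_\xi\doteq\Delta_{\xi'}$, then $K'$ is $K$ or its mirror image, or else one of the knots is a trefoil and the other is the figure eight knot.

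If $K$ and $K'$ have the same determinant, then the single congruence $P_\xi(1)\equiv P_{\xi'}(1)\pmod2$ implies that $K'$ is $K$ or its mirror image.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:values} with $d=p$ and $d'=p'$. The two knots in each exceptional pair have different determinants, which proves the second statement.

For the first, note that $\bb(5,1)=5_1$ and $\bb(21,8)=7_7$ are fibered of genus two, so their polynomials have degree $3$. The knots $\bb(15,4)=7_4$ and $\bb(7,2)=5_2$ have genus one, so their polynomials have degree at most $1$. Only the pair formed by the trefoil $\bb(3,1)$ and the figure eight knot $\bb(5,2)$ remains.
\end{proof}

The exception does occur: both knots are fibered of genus one, so both have $\Delta_\xi\doteq s-1$. Finally, one need not know which characters are injective. This gives the classification of \cite[Section~4]{Y} with the rational function $F$ deleted.

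\begin{corollary}
Two two--bridge knots with the same determinant agree up to mirror image if their sets $\{P_\xi(1)\bmod2\mid\xi\ne1\}$ coincide.
\end{corollary}
\begin{proof}
Let $p$ be the determinant, and suppose that the knots do not agree up to mirror image. The value of an injective character of the first knot is also the value of a character of the second, of order $d'$ dividing $p$. By Proposition~\ref{prop:values}, the first knot is $\bb(15,4)$ or $\bb(21,8)$ up to mirror image. By symmetry the same holds for the second knot. Since the determinants are equal, this is a contradiction.
\end{proof}

\end{document}
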